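# A Short Proof of the Cyclic Caching Theorem for Large MISO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salehi, Parrinello, Shariatpanahi, Elia and Tölli showed that a cache-aided MISO network with $K$ users, coded caching gain $t$ and multiplexing gain $\alpha\ge t$ attains the sum DoF $t+\alpha$ with subpacketization $K(t+\alpha)/\gcd(K,t,\alpha)^2$. We prove this theorem from one formula, which tells each missing subpacket when it is sent, and one short lemma. The proof needs neither a count of how often each packet is transmitted nor a virtual network. With no further work, it also lets one of the two factors in the denominator be raised to $\gcd(K-t,t+\alpha)$.

## I. Introduction

Coded caching [2] turns memory at the receivers into a means of removing interference. If the caches together hold $t$ copies of the library, a server with $L$ antennas can serve $t+L$ users at once [3]. The first schemes to reach this number of Degrees of Freedom (DoF) had to cut each file into a very large number of parts, called the *subpacketization*.

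Cyclic caching [1] removes this obstacle when the multiplexing gain is at least $t$. Its cache placement takes one line to describe, but its delivery is built and verified in several stages. We show that the delivery can be treated almost as briefly as the placement.

### A. Prior Work

*1) Cyclic caching and user grouping.* Lampiris and Elia [5] reduced the subpacketization by giving groups of users identical caches. Salehi, Tölli and Shariatpanahi [6] obtained subpacketization $K(t+L)$ for $L\ge t$ from a cyclic placement, and [7] treats large antenna arrays with shared caches.

The proof in [1] combines the cyclic placement with grouping, in three stages. It lists the transmissions through user and packet index vectors, with running subpacket counters. It then counts the appearances of each missing packet over all rounds [1, App. A]. Finally, it runs the scheme on a virtual network and transfers the result to the real one [1, App. B].

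*2) Delivery arrays.* Describing a scheme by the time at which each missing subpacket is sent is the viewpoint of placement delivery arrays [8], extended to several antennas in [9], [10]. In this language, [10] reduces the grouping stage to a short concatenation lemma, which still needs a base scheme as input. The same work attains subpacketization $K/\gcd(K,t,L)$ in two special cases: when $K=t+L$, and when $L\ge t$ and $t+L$ divides $K-t$.

Two further constructions appear in [11, Table I] as WCC and CTWWL. The first has DoF $2L$ and saves a factor of two when $K-t$ is even. The second is reported to generalize [1], with a subpacketization of the same form. We know these two only through the account in [11], so our comparison of proofs is with [1] and with its shortening by [10].

### B. Our Contribution

We give a self-contained proof of the main theorem of [1] over its whole parameter range. The cyclic placement, the zero-forcing step and the shape of a transmission (a block of $t$ users together with a sliding window of $\alpha$ users) are those of [1], [6]. The simplification comes from a closed formula for the schedule, read from subpackets to time intervals.

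- Each missing subpacket is sent exactly once by definition, so the counters and the counting stage disappear.
- The formula preserves divisibility of indices, which gives the gcd saving directly. The grouping stage disappears as well.
- Only decodability remains to be checked. It follows from one congruence and one pair of inequalities.

The divisibility argument also gives the smaller subpacketization mentioned in the abstract.

### C. Structure and Notation

Section II fixes the model, Section III contains the proof, and Section IV compares subpacketization levels. We write $[a:b]=\{a,\dots,b\}$ and $m=K-t$, and $\langle a\rangle\in[0:m-1]$ is the remainder of the integer $a$ modulo $m$. User and packet indices are read modulo $K$.

## II. System Model

### A. Network Setup

A server with $L$ antennas holds $N$ files of $f$ bits. Each of $K$ single-antenna users fills a cache of $Mf$ bits before the demands are known, and $t=KM/N$ is an integer. User $k$ then asks for an arbitrary file $W(k)$.

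When the server sends $\mathbf x\in\mathbb C^L$, with power at most $P_T$, user $k$ observes $\mathbf h_k^H\mathbf x$ plus Gaussian noise. The channels are known. As usual for DoF statements, any $L$ or fewer channel vectors are linearly independent, which holds almost surely under continuous fading.

### B. Building the Transmission Vectors

Each file is cut into $F$ equal subpackets, which are cached uncoded. In one time interval, the server selects a set $\mathcal X$ of users and sends
$$
\mathbf x=\sum_{k\in\mathcal X}\mathbf w(k)X(k),
$$
where $X(k)$ encodes one subpacket for user $k$ and $\mathbf w(k)$ is its beamformer.

A scheme attains the sum DoF $t+\alpha$ if it delivers all missing subpackets in intervals that each serve $t+\alpha$ users at rate $\log P_T-O(1)$. Here the multiplexing gain $\alpha\le L$ is a positive integer. Serving that many users presupposes $t+\alpha\le K$, that is, $\alpha\le m$. This condition is implicit in [1], and we assume it throughout.

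## III. Cyclic Caching from a Single Formula

**Theorem 1** ([1, Theorem 1]). *If $t\le\alpha\le L$, the sum DoF $t+\alpha$ can be attained with subpacketization*
$$
\frac{K(t+\alpha)}{\gcd(K,t,\alpha)^2}.
$$

The proof occupies Sections III-A to III-C. Put $\phi=\gcd(K,t,\alpha)$, and let $\delta$ be a positive multiple of $\phi$ that divides both $m$ and $t+\alpha$. For Theorem 1, take $\delta=\phi$.

**Remark 1.** The scheme is one-shot and linear, with uncoded placement. For $\alpha=L$, no scheme in that class has a larger DoF [4]. The proof does not use this fact.

### A. Cache Placement

Cut each file $W$ into $K/\phi$ packets $W_p$, indexed by $p=0,\phi,\dots,K-\phi$. Cut each packet into $(t+\alpha)/\delta$ subpackets, so that
$$
F=\frac K\phi\cdot\frac{t+\alpha}\delta. \tag{1}
$$
Packet $p$ of every file is stored by the $t$ users $p+m,\dots,p+K-1$, called its *holders*. It is missing at the users $p+x$ with $x\in[0:m-1]$.

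User $k$ thus stores the packets with indices in $[k+1:k+t]$. These are $t/\phi$ of the $K/\phi$ packets, which meets the memory constraint.

### B. Content Delivery

Suppose user $k=p+x$ misses packet $p$, where $x\in[0:m-1]$. Label the subpackets of $W_p(k)$, in order, by the $(t+\alpha)/\delta$ integers
$$
q\in[-t:\alpha-1]\quad\text{with}\quad q\equiv x\pmod\delta .
$$
We call $(k,p,q)$ a *request*. Requests of different users are treated separately, even if they concern the same file.

Time intervals are named by pairs $(r,j)\in\mathbb Z_K\times\mathbb Z_m$. The request $(k,p,q)$ is served in the interval
$$
\boxed{\;(r,j)=\begin{cases}(p,\;x-q)&\text{if } q\ge0,\\[2pt] (k-q,\;q-x)&\text{if } q<0.\end{cases}\;} \tag{2}
$$

Since $\delta$ divides $x-q$ and $k-q=p+(x-q)$, only intervals with $\phi\mid r$ and $\delta\mid j$ are needed. Their number is
$$
I=\frac K\phi\cdot\frac m\delta. \tag{3}
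$$

### C. Decoding at the Receiver

**Lemma 1.** *For each interval there is a set $\mathcal X$ of $t+\alpha$ users such that the requests in that interval come from distinct users of $\mathcal X$, and all holders of the requested packets lie in $\mathcal X$.*

*Proof.* Adding $\phi$ to all user and packet indices adds $\phi$ to $r$ and leaves $x,q,j$ unchanged. We may therefore take $r=0$. Let $\mathcal X$ consist of the users
$$
u_q=q\quad(-t\le q<0),\qquad u_q=\langle j+q\rangle\quad(0\le q<\alpha).
$$
They lie in $[-t:m-1]$ and are distinct, because $\alpha\le m$. We show that a request with label $q$ is uniquely determined, comes from $u_q$, and has its holders in $\mathcal X$.

If $q\ge0$, then (2) forces $p=0$ and $k=x=u_q$. The holders of packet $0$ are $u_{-t},\dots,u_{-1}$.

If $q<0$, then (2) forces $k=u_q$, $x=\langle q-j\rangle$ and $p=q-x$. The holders are represented by the integers $c=q-x+m+a$ with $0\le a<t$. These satisfy
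$$
c\equiv j+a\pmod m,\qquad -t<c<K,
$$
where the bounds follow from $-t\le q<0$ and $1\le m-x\le m$. If $0\le c<m$, then $c=u_a$, since $a<t\le\alpha$. Otherwise $c$ or $c-K$ lies in $[-t:-1]$, so $c$ is one of the users $u_{-t},\dots,u_{-1}$. ∎

*Proof of Theorem 1.* There are $Fm=(t+\alpha)I$ requests. By Lemma 1 no interval has more than $t+\alpha$ of them, so each has exactly $t+\alpha$.

Consider the request of user $k$ in some interval. Its $t$ holders lie in $\mathcal X$, so only $\alpha-1$ users of $\mathcal X$ other than $k$ lack the packet. As $\alpha\le L$, we can choose $\mathbf w(k)$ orthogonal to their channels and not to $\mathbf h_k$. Give each codeword power $P_T/(t+\alpha)$.

At a user of $\mathcal X$, every unwanted codeword is now either nulled, or known from the cache and subtracted. The user therefore decodes its own subpacket at rate $\log P_T-O(1)$. Every request is served by (2), so the sum DoF is $t+\alpha$. With $\delta=\phi$, equation (1) is the stated subpacketization. ∎

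### D. A Graphical Example

**Example 1.** Let $K=7$ and $t=\alpha=3$, so that $m=4$ and $\phi=1$. We may take $\delta=2$. In the table, rows are packets, columns are users, and stars mark the holders. The letters A and B mark the requests served in the intervals $(0,0)$ and $(0,2)$, respectively.

| | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| **0** | A, B | A | A, B | B | ★ | ★ | ★ |
| **1** | ★ | | | | B | ★ | ★ |
| **2** | ★ | ★ | | | | | ★ |
| **3** | ★ | ★ | ★ | | A | A | A |
| **4** | | ★ | ★ | ★ | | | |
| **5** | | | ★ | ★ | ★ | B | B |
| **6** | | | | ★ | ★ | ★ | |

As Lemma 1 predicts, a letter that occurs in a row also occurs in every column where that row has a star. The other twelve intervals are cyclic shifts of these two along the diagonal. Each of the four unstarred cyclic diagonals contains three letters, one for each subpacket of a packet.

**Remark 2.** For $\phi=\delta=1$, formula (2) recovers the transmissions of [1]. After renaming user $k$ as $k+t+1$ and packet $p$ as $p+1$, interval $(0,j)$ carries the same user–packet pairs as transmission $j+1$ of their first round. Lemma 1 then proves that their interference indicator sets have $\alpha-1$ elements, a fact that [1] states and illustrates by example.

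### E. Further Reduction in Subpacketization

The proof works for every admissible $\delta$. The largest one is $\gcd(m,t+\alpha)$, which is a multiple of $\phi$. Substituting it in (1) and (3) gives the following.

**Corollary 1.** *If $t\le\alpha\le L$, the sum DoF $t+\alpha$ can be attained with subpacketization $F$ in $I$ transmissions, where*
$$
F=\frac{K(t+\alpha)}{\gcd(K,t,\alpha)\,\gcd(K-t,t+\alpha)},\qquad
I=\frac{K(K-t)}{\gcd(K,t,\alpha)\,\gcd(K-t,t+\alpha)}.
$$

When $t+\alpha$ divides $K-t$, this gives $F=K/\phi$, the value obtained by the second construction of [10].

## IV. Complexity Analysis

Divisibility gives a simple benchmark for these values. Consider any scheme with $F$ equal subpackets in which each user stores the fraction $t/K$ of every file and each interval delivers $t+\alpha$ missing subpackets. Both $Ft/K$ and $Fm/(t+\alpha)$ must be integers, so $F$ is a multiple of
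$$
F_0=\operatorname{lcm}\left(\frac K{\gcd(K,t)},\ \frac{t+\alpha}{\gcd(K-t,t+\alpha)}\right).
$$
Corollary 1 meets this bound, for instance, whenever $t\ge1$ and $K$ is a prime larger than $t+\alpha$.

The table covers Example 1 and four networks considered in [1], without phantom users.

| $(K,t,\alpha)$ | $F$ in [1] | $F$ in Corollary 1 | $F_0$ | $I$ in [1] | $I$ in Corollary 1 |
|:-:|:-:|:-:|:-:|:-:|:-:|
| $(7,3,3)$ | 42 | 21 | 21 | 28 | 14 |
| $(8,2,4)$ | 12 | 4 | 4 | 12 | 4 |
| $(30,7,14)$ | 630 | 630 | 210 | 690 | 690 |
| $(100,7,14)$ | 2100 | 700 | 700 | 9300 | 3100 |
| $(100,10,20)$ | 30 | 10 | 10 | 90 | 30 |

The reduced value in the first row matches the WCC entry of [11, Table I], and those in the second and fifth rows also follow from [10]. Corollary 1 is not always the best available: for $K=t+L$, the first construction of [10] needs only $K/\phi$ subpackets.

## V. Conclusion and Future Work

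The cyclic caching theorem follows from the schedule (2) and Lemma 1. Completeness of the delivery is built into the schedule, and the savings in subpacketization come from divisibility of its indices. The hypothesis $t\le\alpha$ is used once, to place the holders of a packet inside the served window. We have not determined the least possible subpacketization for all $t\le\alpha$, and it would be interesting to know exactly when $F_0$ is attained.
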